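\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title[A two-particle proof of the PVBS gap]{A Two-Particle Proof of the Spectral Gap\\
of PVBS Models in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Bachmann, Hamza, Nachtergaele and Young on
the spectral gap of the one-species {\em Product Vacua with Boundary States}
(PVBS) models. The many-body problem is reduced to an inequality for two particles
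on an interval, which follows by summing an identity for two complex numbers.
Finite and infinite boxes are treated at once, and neither the martingale method
nor any knowledge of the ground state space is needed. The argument improves the
lower bound, and shows that the upper bound on $\bZ^d$ is the exact value of the gap.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

The classification of ground state phases of quantum spin systems presupposes a
spectral gap, but in two or more dimensions a gap is known for few models with
non-commuting interactions. The {\em Product Vacua with Boundary States} (PVBS)
models are among them. They were introduced for spin chains by Bachmann and
Nachtergaele \cite{BN}. Bachmann, Hamza, Nachtergaele and Young \cite{BHNY}
extended them to $\bZ^d$ and proved, for one species of particle, an explicit lower
bound for the gap on all rectangular boxes and an upper bound on $\bZ^d$. The
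purpose of this paper is to give a simpler proof of that theorem.

The lower bound in \cite{BHNY} is obtained by determining the ground state spaces,
estimating the angles between them, applying the martingale method \cite{N} in
each coordinate direction, and passing to the thermodynamic limit. The same method
was later used for half-spaces \cite{BNY} and for two species \cite{B}. Kastoryano
and Lucia \cite{KL} gave a second proof that the gap on boxes is uniformly
positive. It combines their general recursion over scales with a formula from
\cite{BNY} for the overlap of ground state projections. Lemm and Nachtergaele
\cite{LN} used a finite-size criterion to treat any number of species, for periodic
boundary conditions and small parameters. All of these proofs rest on a general
gap criterion for frustration-free systems.

No such criterion is used here. In Section~\ref{sec:Sectors} we write the
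$n$-particle energy as the energy of $n$ free particles whose wave function
vanishes whenever two of them meet. It is then enough to show that this constraint
costs a fixed amount of energy for a single pair. In Section~\ref{sec:LowerBound}
we replace the constraint by a contact potential of unit strength. The advantage is
that this potential is a product over the coordinate directions, so that the
estimate for an interval implies the estimate for a box.
Section~\ref{sec:UpperBound} computes the gap on $\bZ^d$, and
Section~\ref{sec:Discussion} contains two refinements.

Two ingredients are standard. The description of the XY model by hard-core bosons
goes back to Matsubara and Matsuda \cite{MM}. The first-quantized form that we use,
and the resulting bound by $n$ times the lowest one-particle energy, can be found in
the work of Childs, Gosset and Webb \cite[Section 2.2]{CGW}. The identity
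\eqref{eq:scalar} below is the simplest instance of the ground state
representation familiar from Hardy inequalities; see, e.g., \cite{FS}. What we add
is the two-particle inequality, Proposition~\ref{prop:Pair}, and its use for the
gap. No result from the cited papers is assumed.

\section{General Setup and Results}\label{sec:Setup}

\subsection{The One-Species PVBS Model}

A {\em box} is a set $\Gamma=I_1\times\cdots\times I_d\subseteq\bZ^d$, where the
$I_k$ are nonempty intervals of integers, finite or infinite. This covers the finite
rectangular solids and all their increasing limits. Each site carries a copy of
$\bC^2$ with basis $\ket0$ (empty) and $\ket1$ (occupied). Given
$\lambda_1,\ldots,\lambda_d\in(0,\infty)$, the interaction on the edge $(x,x+e_k)$ is
\begin{equation}\label{eq:h}
h^{(k)}_{x,x+e_k}=\ket{1,1}\bra{1,1}+\ket{\hat\phi_k}\bra{\hat\phi_k},
\qquad
\hat\phi_k=\frac{\ket{0,1}-\lambda_k\ket{1,0}}{\sqrt{1+\lambda_k^2}}.
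\end{equation}

For finite $X\subseteq\Gamma$, let $\xi_X$ be the product vector in which exactly the
sites of $X$ are occupied. Let $\cH_\Gamma$ be the Hilbert space with orthonormal
basis $\{\xi_X\}$, and write $\psi(X)=\langle\xi_X,\psi\rangle$. The Hamiltonian is a
self-adjoint operator on $\cH_\Gamma$ with
\begin{equation}\label{eq:H}
H_\Gamma\,\xi_X=\sum_{k=1}^d\ \sum_{x,\,x+e_k\in\Gamma}h^{(k)}_{x,x+e_k}\,\xi_X .
\end{equation}
Only the finitely many edges that meet $X$ contribute. If $\Gamma$ is infinite,
$\cH_\Gamma$ is the GNS space of the vacuum $\xi_\emptyset$ and $H_\Gamma$ denotes the
GNS Hamiltonian. It satisfies \eqref{eq:H} because, for a local observable $A$ and
all large finite $\Lambda\subset\Gamma$, one has
$H_\Gamma A\xi_\emptyset=[H_\Lambda,A]\xi_\emptyset=H_\Lambda A\xi_\emptyset$.
In both cases the spectral gap is
\[
\gamma(\Gamma)=\sup\{\delta\ge0:\ \spec(H_\Gamma)\cap(0,\delta)=\emptyset\}.
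\]

We also need the one-particle operator. For $f\in\ell^2(I_k)$ put
\begin{equation}\label{eq:b}
(b_kf)(s)=\frac{f(s+1)-\lambda_kf(s)}{\sqrt{1+\lambda_k^2}}
\qquad (s,\,s+1\in I_k).
\end{equation}
Thus $b_k$ is a bounded map from $\ell^2(I_k)$ to the square-summable functions on
the edges of $I_k$. On $\ell^2(\Gamma)=\bigotimes_k\ell^2(I_k)$ we define
\[
T=t_1+\cdots+t_d,\qquad t_k=b_k^*b_k,
\]
with $t_k$ acting on the $k$-th factor. On $\ell^2(\Gamma^n)$, the symbol $T_i$ stands
for $T$ acting on the position of the $i$-th particle.

\subsection{Results}

Let $B_d=\{0,1\}^d$, and set
\[
g_k=\frac{(1-\lambda_k)^2}{1+\lambda_k^2}\in[0,1),
\qquad
\epsilon(\lambda)=\frac{\min(\lambda,1)}{\sqrt{1+\lambda^2}}.
\]

\begin{thm}[The Spectral Gap]\label{thm:Gap}
Let $d\ge1$ and $\lambda_1,\ldots,\lambda_d\in(0,\infty)$.

\noindent(i) For every finite or infinite box $\Gamma$,
\begin{equation}\label{eq:lower}
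\gamma(\Gamma)\ \ge\ \prod_{k=1}^dg_k\ \ge\
\frac{\gamma(B_d)}{2^d}\prod_{k=1}^d\bigl(1-\epsilon(\lambda_k)\sqrt2\bigr)^2 .
\end{equation}

\noindent(ii) On the full lattice,
\begin{equation}\label{eq:exact}
\gamma(\bZ^d)=\sum_{k=1}^dg_k .
\end{equation}
In particular, the model on $\bZ^d$ is gapless exactly when
$\lambda_1=\cdots=\lambda_d=1$.
\end{thm}

This contains \cite[Theorem 2.3]{BHNY}, which asserts the outer inequality in
\eqref{eq:lower} and the inequality ``$\le$'' in \eqref{eq:exact}. The last
statement of (ii) was suggested in \cite{BHNY} and first proved in \cite{BNY}.

The main step is the following estimate. Here and below, $D$ is the orthogonal
projection onto the functions of two particles that are supported on the diagonal,
$(DF)(x,y)=\delta_{x,y}F(x,y)$.

\begin{prop}[Two-Particle Inequality]\label{prop:Pair}
For every box $\Gamma$, one has $T_1+T_2+D\ge\prod_{k=1}^dg_k$ on $\ell^2(\Gamma^2)$.
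\end{prop}

\section{The $n$-Particle Subspaces}\label{sec:Sectors}

Let $\cH_\Gamma^n$ be the closed span of the $\xi_X$ with $|X|=n$. For $n\ge1$ and
$\psi\in\cH^n_\Gamma$, define the symmetric function $\Psi\in\ell^2(\Gamma^n)$ by
\[
\Psi(x_1,\ldots,x_n)=
\begin{cases}
\psi(\{x_1,\ldots,x_n\})/\sqrt{n!}&\text{if the $x_i$ are distinct},\\
0&\text{otherwise}.
\end{cases}
\]
Then $\|\Psi\|=\|\psi\|$.

\begin{lem}\label{lem:Sectors}
$H_\Gamma$ is the direct sum of bounded operators $H_\Gamma^n$ on the spaces
$\cH_\Gamma^n$. One has $H^0_\Gamma=0$ and, for $n\ge1$,
\begin{equation}\label{eq:free}
\langle\psi,H^n_\Gamma\psi\rangle=n\,\langle\Psi,T_1\Psi\rangle .
\end{equation}
In particular, $H^1_\Gamma=T$.
\end{lem}

\begin{proof}
Let $a_x$ be the operator $\ket0\bra1$ at the site $x$. On the edge $(x,x+e_k)$,
\[
\frac{a_{x+e_k}-\lambda_ka_x}{\sqrt{1+\lambda_k^2}}
=\ket{0,0}\bra{\hat\phi_k}
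+\frac{\ket{1,0}-\lambda_k\ket{0,1}}{\sqrt{1+\lambda_k^2}}\,\bra{1,1}.
\]
The two vectors on the left of the bras are orthonormal. Hence, if
$\psi\in\cH^n_\Gamma$ is a finite combination of basis vectors,
\[
\langle\psi,H_\Gamma\psi\rangle
=\sum_{|Y|=n-1}\ \sum_{k=1}^d\ \sum_{x,\,x+e_k\in\Gamma}
\frac{|(a_{x+e_k}\psi)(Y)-\lambda_k(a_x\psi)(Y)|^2}{1+\lambda_k^2}.
\]
For $Y=\{x_2,\ldots,x_n\}$ we have $(a_x\psi)(Y)=\sqrt{n!}\,\Psi(x,x_2,\ldots,x_n)$,
both sides being zero if $x\in Y$. Each $Y$ has $(n-1)!$ orderings, and tuples with
a repetition contribute nothing to $\langle\Psi,T_1\Psi\rangle$. This gives
\eqref{eq:free} for such $\psi$. The operator \eqref{eq:H} conserves the particle
number, and by \eqref{eq:free} it is bounded for each fixed $n$. Its closure is
therefore a self-adjoint direct sum, which must coincide with its self-adjoint
extension $H_\Gamma$.
\end{proof}

\section{Lower Bounds for the Spectral Gap}\label{sec:LowerBound}

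\subsection{The Two-Particle Inequality}

On $\ell^2(I_k^2)$, let $S_k=t_k\otimes1+1\otimes t_k$, and let $D_k$ be the projection
onto the diagonal.

\begin{lem}[Two Particles on an Interval]\label{lem:Interval}
$S_k+\kappa_kD_k\ge g_k$, where $\kappa_k=|1-\lambda_k^2|/(1+\lambda_k^2)\le1$.
\end{lem}

\begin{proof}
We drop the index $k$. The reflection $s\mapsto-s$ replaces $\lambda$ by $1/\lambda$
and leaves $g$ and $\kappa$ unchanged, so we may assume $\lambda\le1$. For
$u,v\in\bC$,
\begin{equation}\label{eq:scalar}
|u-\lambda v|^2=(1-\lambda)\bigl(|u|^2-\lambda|v|^2\bigr)+\lambda|u-v|^2 .
\end{equation}
For a point $z\in I^2$ off the diagonal, let $z^-\in I^2$ be obtained by lowering
the larger of its two coordinates by one. An off-diagonal point has at most one
preimage under $z\mapsto z^-$, and a diagonal point has at most two.

Let $F\in\ell^2(I^2)$. By \eqref{eq:b}, $(1+\lambda^2)\langle F,SF\rangle$ is the sum of
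$|F(z)-\lambda F(w)|^2$ over all pairs $w,z\in I^2$ with $z-w\in\{(1,0),(0,1)\}$. We keep
only the pairs with $z$ off the diagonal and $w=z^-$, and drop the last term of
\eqref{eq:scalar}:
\begin{align*}
(1+\lambda^2)\langle F,SF\rangle
&\ge(1-\lambda)\sum_{z\text{ off the diagonal}}\bigl(|F(z)|^2-\lambda|F(z^-)|^2\bigr)\\
&\ge(1-\lambda)\Bigl[\bigl(\|F\|^2-\|DF\|^2\bigr)-\lambda\bigl(\|F\|^2+\|DF\|^2\bigr)\Bigr]\\
&=(1-\lambda)^2\|F\|^2-(1-\lambda^2)\|DF\|^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Pair}]
On $\ell^2(\Gamma^2)=\bigotimes_k\ell^2(I_k^2)$ we have $T_1+T_2=S_1+\cdots+S_d$ and
$D=D_1\cdots D_d$, and operators with different indices act on different factors.
Put
\[
K_k=S_1+\cdots+S_k+D_1\cdots D_k,\qquad c_k=g_1\cdots g_k,
\]
with $K_0=c_0=1$. If $K_{k-1}\ge c_{k-1}$, then
\begin{equation}\label{eq:induction}
K_k\ \ge\ S_k+D_kK_{k-1}\ \ge\ S_k+c_{k-1}D_k\ \ge\ c_{k-1}(S_k+D_k)\ \ge\ c_k .
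\end{equation}
The four steps use, in order, $S_j\ge D_kS_j$ for $j<k$, the hypothesis,
$c_{k-1}\le1$, and Lemma~\ref{lem:Interval}. By induction, $K_d\ge c_d$.
\end{proof}

\subsection{The Gap on Finite and Infinite Boxes}

\begin{proof}[Proof of Theorem~\ref{thm:Gap} (i)]
Let $c=\prod_kg_k$. By Lemma~\ref{lem:Sectors} it suffices to show that no
$H^n_\Gamma$ with $n\ge1$ has spectrum in $(0,c)$.

(a) $n\ge2$. For fixed $x_3,\ldots,x_n$, the function
$\Psi(\cdot,\cdot,x_3,\ldots,x_n)$ vanishes on the diagonal. By \eqref{eq:free}, the
symmetry of $\Psi$, and Proposition~\ref{prop:Pair},
\[
\langle\psi,H^n_\Gamma\psi\rangle=\frac n2\,\langle\Psi,(T_1+T_2)\Psi\rangle
\ge\frac n2\,c\,\|\psi\|^2\ge c\,\|\psi\|^2 .
\]

(b) $n=1$. The matrix $b_kb_k^*$ is tridiagonal, with $1$ on the diagonal and
$-\lambda_k/(1+\lambda_k^2)$ next to it. Hence
$b_kb_k^*\ge1-2\lambda_k/(1+\lambda_k^2)=g_k$, and
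$t_k^2=b_k^*(b_kb_k^*)b_k\ge g_kt_k\ge c\,t_k$. Since the $t_k$ are non-negative and
commute, $T^2\ge\sum_kt_k^2\ge c\,T$. So $T$ has no spectrum in $(0,c)$.

This proves $\gamma(\Gamma)\ge c$, and it remains to compare the constants in
\eqref{eq:lower}. On $B_d$ each $t_k$ is a rank-one projection on $\bC^2$. Thus $1$ is
an eigenvalue of $T$, and $\gamma(B_d)\le1$. With
$\mu=\min(\lambda_k,\lambda_k^{-1})$ we have $\epsilon(\lambda_k)=\mu/\sqrt{1+\mu^2}$,
so that $\mu\le\epsilon(\lambda_k)\sqrt2\le1$ and
\[
\frac12\bigl(1-\epsilon(\lambda_k)\sqrt2\bigr)^2\le\frac{(1-\mu)^2}{2}
\le\frac{(1-\mu)^2}{1+\mu^2}=g_k .
\]
Taking the product over $k$ completes the proof.
\end{proof}

\section{The Upper Bound and the Exact Gap on $\bZ^d$}\label{sec:UpperBound}

\begin{proof}[Proof of Theorem~\ref{thm:Gap} (ii)]
Let $G=\sum_kg_k$, and note that $G<d$. For $\Gamma=\bZ^d$ the Fourier transform
turns $T$ into multiplication by
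\[
\sum_{k=1}^d\frac{|e^{ip_k}-\lambda_k|^2}{1+\lambda_k^2}
=\sum_{k=1}^d\bigl(1-(1-g_k)\cos p_k\bigr),\qquad p\in[-\pi,\pi]^d .
\]
Hence $\spec(H_{\bZ^d})$ contains the interval $\spec(T)=[G,2d-G]$, which gives
$\gamma(\bZ^d)\le G$, also when $G=0$. Conversely, $T\ge G$ and \eqref{eq:free} imply
$H^n_{\bZ^d}\ge nG$ for all $n\ge1$, so $\gamma(\bZ^d)\ge G$.
\end{proof}

\section{Discussion}\label{sec:Discussion}

\subsection{The Bound near the Critical Point}

In \eqref{eq:induction} we used only that $\kappa_k\le1$. Keeping $\kappa_k$ gives a
better constant. Suppose, for example, that all $\lambda_k$ equal $\lambda\ne1$, and put
$r=g/\kappa=|1-\lambda|/(1+\lambda)$. We have $K_1\ge g$. If $k\ge2$ and
$K_{k-1}\ge gr^{k-2}$, then
\[
K_k\ge S_k+r^{k-1}\kappa D_k\ge r^{k-1}(S_k+\kappa D_k)\ge gr^{k-1}.
\]
Steps (a) and (b) then yield $\gamma(\Gamma)\ge gr^{d-1}$ for every box. As
$\lambda\to1$ this is of order $|1-\lambda|^{d+1}$, compared with $|1-\lambda|^{2d}$ in
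\eqref{eq:lower}. We do not claim that this exponent is optimal.

\subsection{The XXZ Generalization}

It is remarked in \cite{BHNY} that the lower bound persists when the term
$\ket{1,1}\bra{1,1}$ in \eqref{eq:h} is multiplied by $1+\Delta>0$, provided that
$\gamma(B_d)$ is replaced by the gap $\gamma_\Delta(B_d)$ of the modified model. This
too follows from Theorem~\ref{thm:Gap}. We may assume that no $\lambda_k$ equals $1$,
since otherwise the bound is zero. Let $m=\min(1,1+\Delta)$. On each $\cH^n_\Gamma$ the
modified Hamiltonian lies between $mH^n_\Gamma$ and $\max(1,1+\Delta)H^n_\Gamma$. The two
models therefore have the same kernel, and $\gamma_\Delta(\Gamma)\ge m\prod_kg_k$.

It remains to see that $\gamma_\Delta(B_d)\le m$. The one-particle operator is
unchanged, so $\gamma_\Delta(B_d)\le1$. The two-particle vector
$\psi(\{x,y\})=\prod_k\lambda_k^{x_k+y_k}$ is orthogonal to the kernel by step (a), and
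it is annihilated by all the terms $\ket{\hat\phi_k}\bra{\hat\phi_k}$. Two particles
fill at most one edge, so its energy is at most $(1+\Delta)\|\psi\|^2$. Hence
$\gamma_\Delta(B_d)\le1+\Delta$ as well.

\end{document}
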